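\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\symn}{\mathrm{Sym}_{0}(d)}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\PP}{\mathcal{P}}

\title[A Short Proof of Strict Physicality]{A Short Proof of Strict Physicality for a Navier-Stokes Q-tensor System with Singular Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \textsc{Wilkinson} that the Beris-Edwards system with a Ball-Majumdar potential has global weak solutions which are strictly physical at positive times. The solutions come from a single Fourier-Galerkin limit. In the co-rotational case, strict physicality of every weak solution follows by comparison with an explicit function of time. A further argument removes the co-rotational restriction under which the theorem was originally proved.
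\end{abstract}

\maketitle

This article concerns the following model of nematic flow, of \textsc{Beris and Edwards} type \cite{BE}, on a flat torus $\T$ of dimension $d=2$ or $3$:
\[
\text{(S)}\quad\left\{
\begin{array}{l}
\partial_{t}Q+(u\cdot\nabla)Q-S(Q,\nabla u)=\Gamma H,\qquad H:=L\Delta Q-\theta\,\psi'(Q)+\kappa\,Q,\\[2mm]
\partial_{t}u+(u\cdot\nabla)u+\nabla p=\nu\Delta u+\mathrm{div}\,(\tau+\sigma),\qquad \nabla\cdot u=0.
\end{array}
\right.
\]
Here $u$ is the velocity, $Q$ is a symmetric traceless matrix field, and $\Gamma,L,\theta,\kappa,\nu$ are positive constants. The potential $\psi$ is convex and singular. The tensors $S$, $\tau$ and $\sigma$, given in Section \ref{models}, depend on a parameter $\xi\in\mathbb{R}$, and the case $\xi=0$ is called \emph{co-rotational}. We reprove the theorem of \textsc{Wilkinson} \cite{W} that data of finite energy launch global weak solutions with $\psi(Q(\cdot,t))\in L^{\infty}$ for almost every $t>0$.

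Section \ref{motivation} recalls the class of potentials and compares our argument with earlier ones. The analysis starts in Section \ref{models}.

\section{Motivation: the Eigenvalue Constraint and Earlier Work}\label{motivation}

\subsection{Physical Q-tensors and the Singular Potential}
Let $\symn$ be the space of symmetric traceless $d\times d$ matrices, with inner product $X:Y=X_{ij}Y_{ij}$. In the theory of nematics, $Q+I/d$ is the matrix of second moments of a probability density on the unit sphere. Hence $Q$ should lie in the open convex set
\[
\PP:=\{X\in\symn\,:\,X+I/d\ \text{is positive definite}\}.
\]
Equivalently, its eigenvalues should lie in $(-1/d,1-1/d)$. Note that $|X|<1$ on $\PP$. A field is \emph{strictly physical} if almost all of its values lie in one compact subset of $\PP$.

\textsc{Ball and Majumdar} \cite{BM} enforce the constraint through a potential which is infinite outside $\PP$. As in \cite{W}, we allow any map $\psi:\symn\to\mathbb{R}\cup\{\infty\}$ with the following properties.
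\begin{itemize}
\item[\textbf{(H1)}] It is smooth and convex on $\PP$, and equals $\infty$ elsewhere.
\item[\textbf{(H2)}] It is isotropic: $\psi(RXR^{T})=\psi(X)$ for all $R\in\mathrm{SO}(d)$.
\item[\textbf{(H3)}] It blows up at least logarithmically: $\psi(X)\geq -c\log\lambda_{\min}(X+I/d)-C$ on $\PP$, for some constants $c,C>0$.
\end{itemize}
The rate in \textbf{(H3)} is used only when $\xi\neq0$; otherwise it is enough that $\psi\to\infty$ at $\partial\PP$. A field $Q$ is strictly physical exactly when $\psi(Q)\in L^{\infty}$.

\subsection{Earlier Proofs}
The main theorem of \cite{W} is stated for system (S), and its proof treats the case $\xi=0$. That proof solves an approximate system by Banach and Schauder fixed-point arguments and then takes two successive limits. It bounds the regularised potential by the solutions of two auxiliary advection-diffusion problems. One of these is controlled by the $L^{1}\to L^{\infty}$ estimate of \textsc{Constantin et al.} \cite{CKRZ}, and the other by a convergence argument and $L^{p}$ estimates with $p\to\infty$.

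\textsc{Du, Hu and Wang} \cite{DHW} give another proof for $\xi=0$ and $d=3$. They combine the regularisation of \cite{W} with retarded mollification, and obtain a bound which depends on the initial potential energy and on the time interval. \textsc{Feireisl et al.} \cite{FRSZ} construct weak solutions of a non-isothermal model for every $\xi$, without asserting strict physicality. Maximum principles which preserve a bound imposed on the initial datum, again for $\xi=0$, are found in \cite{DFRSS,WXZ,CXZ}.

\subsection{The Present Argument}
We make two simplifications. Firstly, we discretise both unknowns and regularise $\psi$ with the same index. The approximate problem is then an ordinary differential equation, and there is only one limit to take.

Secondly, we exploit the term $-\Gamma\theta|\psi'(Q)|^{2}$ in the evolution of $\psi(Q)$. Since $\psi$ is convex on a bounded set, $|\psi'|\geq\psi-\psi(0)$, so this term is a quadratic absorption. When $\xi=0$, it forces $\psi(Q)$ below an explicit function of time. No auxiliary equation or smoothing estimate is needed, and the argument applies directly to weak solutions. The proof of the co-rotational theorem is complete at the end of Stage III below.

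Stage IV treats $\xi\neq0$, where to our knowledge strict physicality had not been proved. It rests on the fact that the flow changes $\log\det(Q+I/d)$ at a rate at most $C|\nabla u|$, however close $Q$ is to $\partial\PP$.

Several ingredients are borrowed. Spatially constant barriers are classical for equations with superlinear absorption \cite{BF}, and comparison arguments give separation from the singular values in phase-field models \cite{MZ}. Differential inequalities for convex functions of $Q$ appear in \cite{W,DFRSS,WXZ}. The identification of the limit in Stage II is the usual one for subdifferentials \cite{Br}. The determinant is a familiar tool for viscoelastic conformation tensors \cite{Hu,HL}. Lemma \ref{nash} is the argument of \textsc{Nash} \cite{N}; compare \cite{CKRZ}.

\section{The Models and their Weak Solutions}\label{models}

We sum over repeated indices, write $(\cdot,\cdot)$ for the inner product of $L^{2}(\T)$, and set $(\nabla u)_{ij}=\partial_{j}u_{i}$ and $(\mathrm{div}\,\sigma)_{i}=\partial_{j}\sigma_{ij}$. Let $D$ and $D_{0}$ be the symmetric and antisymmetric parts of $\nabla u$, and let $M:=Q+I/d$. The tensors in (S) are
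\begin{align*}
S(Q,\nabla u)&:=D_{0}Q-QD_{0}+\xi(DM+MD)-2\xi\,\tr[Q\nabla u]\,M,\\
\tau_{ij}&:=\big(-\xi(MH+HM)+2\xi\,(Q:H)\,M\big)_{ij}-L\,\partial_{i}Q:\partial_{j}Q,\\
\sigma&:=QH-HQ.
\end{align*}
When $\nabla\cdot u=0$, the tensor $S$ takes values in $\symn$. A prime on a function of $X\in\symn$ denotes its gradient in that space. Thus $\psi'$ is the trace-free part of $\partial\psi/\partial Q$. Notation such as $L^{2}_{t}H^{1}_{x}$ refers to the time interval $(0,T)$, where $T<\infty$ is arbitrary.

The average of $RXR^{T}$ over $\mathrm{SO}(d)$ is zero, so Jensen's inequality gives $\psi\geq\psi(0)$. Adding a constant to $\psi$ does not change (S), and \emph{we assume from now on that $\psi(0)=0$}.

\begin{defn}
A \emph{weak solution} is a pair $(Q,u)$ which satisfies (S) in distributions on $\T\times(0,\infty)$ for some $p$, such that $Q\in\PP$ almost everywhere and
\begin{equation}\label{class}
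Q\in L^{\infty}_{t}H^{1}_{x}\cap L^{2}_{t}H^{2}_{x},\qquad u\in L^{\infty}_{t}L^{2}_{\mathrm{div}}\cap L^{2}_{t}H^{1}_{x},\qquad \psi'(Q)\in L^{2}_{t}L^{2}_{x}.
\end{equation}
We also require $Q$ to be continuous, and $u$ weakly continuous, from $[0,\infty)$ to $L^{2}$. The initial data are their values at $t=0$.
\end{defn}

\subsection{Statement of the Results}

\begin{thm}\label{main}
Let $d\in\{2,3\}$ and $\xi\in\mathbb{R}$. Suppose that $(Q_{0},u_{0})\in H^{1}\times L^{2}_{\mathrm{div}}$ has finite energy, that is, $\psi(Q_{0})\in L^{1}$. Then \textnormal{(S)} has a weak solution with these data. Every weak solution satisfies
\[
\psi(Q(\cdot,t))\in L^{\infty}\quad\text{for almost every } t>0.
\]
If $\xi=0$, then in fact
\begin{equation}\label{universal}
\|\psi(Q(\cdot,t))\|_{\infty}\leq\frac{\kappa}{\theta}+\frac{1}{\Gamma\theta t}\quad\text{for every } t>0.
\end{equation}
\end{thm}

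The same scheme yields the companion regularity result of \cite{W}. For this result we keep the restriction $\xi=0$ under which it is proved there.

\begin{thm}[dimension $d=2$]\label{second}
Let $\xi=0$, $u_{0}\in H^{1}_{\mathrm{div}}$ and $Q_{0}\in H^{2}$, with $\psi(Q_{0})\in L^{\infty}$. Then \textnormal{(S)} has a weak solution with these data such that $Q\in L^{\infty}_{t}H^{2}_{x}\cap L^{2}_{t}H^{3}_{x}$ and $u\in L^{\infty}_{t}H^{1}_{x}\cap L^{2}_{t}H^{2}_{x}$.
\end{thm}

\subsection{The Regularised Potential}
The map $\psi$ is convex and lower semicontinuous. We use its Moreau envelope
\[
\psi_{n}(X):=\min_{A\in\symn}\Big(\psi(A)+\frac{n}{2}|X-A|^{2}\Big),
\]
and write $J_{n}X\in\PP$ for the minimiser. It is standard (\textsc{Brezis} \cite[Chapter II]{Br}) that $\psi_{n}$ is convex and $C^{1}$, that $\psi_{n}'$ is Lipschitz, that $\psi_{n}\uparrow\psi$ pointwise, and that
\[
\psi_{n}'(X)=n(X-J_{n}X)=\psi'(J_{n}X).
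\]
Clearly $\psi_{n}$ is isotropic, $\psi_{n}(0)=0$ and $\psi_{n}(X)\geq\frac{n}{2}(|X|-1)_{+}^{2}$. Hence, for all large $n$ and with $c,C>0$ independent of $n$,
\begin{equation}\label{coercive}
\theta\psi_{n}(X)-\frac{\kappa}{2}|X|^{2}\geq c|X|^{2}-C\quad\text{on }\symn.
\end{equation}
For $X\in\PP$ we have two further facts:
\begin{gather}
\psi_{n}'(X):\psi'(X)\geq|\psi_{n}'(X)|^{2},\label{monotone}\\
\psi_{n}(X)\leq|\psi_{n}'(X)|\quad\text{and}\quad\psi(X)\leq|\psi'(X)|.\label{slope}
\end{gather}
The first is the monotonicity inequality $(\psi'(X)-\psi'(J_{n}X)):(X-J_{n}X)\geq0$. The second follows from $0=\psi_{n}(0)\geq\psi_{n}(X)-\psi_{n}'(X):X$ and $|X|<1$, and likewise for $\psi$. By \eqref{monotone}, $|\psi_{n}'|\leq|\psi'|$ on $\PP$. Consequently $J_{n}X\to X$ and $\psi_{n}'(X)\to\psi'(X)$ for $X\in\PP$.

\section{A Priori Structure of the System (S)}

\subsection{A Form of (S) Adapted to the Energy}
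For a divergence-free field $v$, put
\[
B(Q,v):=S(Q,\nabla v)-(v\cdot\nabla)Q.
\]

\begin{lem}\label{form}
Let $(Q,u)$ satisfy \eqref{class}, with $Q\in\PP$ almost everywhere. Then \textnormal{(S)} holds for some $p$ if and only if, in the sense of distributions,
\begin{equation}\label{reform}
\partial_{t}Q=B(Q,u)+\Gamma H,\qquad
\big(\partial_{t}u+(u\cdot\nabla)u,v\big)+\nu(\nabla u,\nabla v)=\big(H,B(Q,v)\big)
\end{equation}
for all smooth divergence-free $v$.
\end{lem}

\begin{proof}
Cyclicity of the trace and $\tr[\nabla v]=0$ give the familiar identity (compare \cite{FRSZ})
\[
-(\tau+\sigma):\nabla v=H:S(Q,\nabla v)+L\,(\partial_{i}Q:\partial_{j}Q)\,\partial_{j}v_{i}.
\]
By parts, the integral of the last term is $-(L\Delta Q,(v\cdot\nabla)Q)$. We may replace $L\Delta Q$ by $H$ here. Indeed,
\[
\big(\kappa Q-\theta\psi_{n}'(Q),(v\cdot\nabla)Q\big)=\int_{\T}v\cdot\nabla\Big(\frac{\kappa}{2}|Q|^{2}-\theta\psi_{n}(Q)\Big)\,dx=0,
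\]
and $\psi_{n}'(Q)\to\psi'(Q)$ in $L^{2}$ by dominated convergence. Thus $-(\tau+\sigma,\nabla v)=(H,B(Q,v))$. The pressure is recovered from the Helmholtz decomposition.
\end{proof}

For a weak solution, \eqref{reform} shows that $\partial_{t}Q\in L^{1}_{t}L^{1}_{x}$. So $Q$ is a bounded $W^{1,1}$ function of $(x,t)$, its equation holds almost everywhere, and the chain rule applies to $C^{1}$ functions of $(t,Q)$.

\subsection{Convex Functions of $Q$}
If $\Phi\in C^{1}(\symn)$ is convex and $Q\in H^{2}\subset L^{\infty}$, then
\begin{equation}\label{convex}
\big(\Phi'(Q),\Delta Q\big)\leq0.
\end{equation}
To see this, use convexity and then Jensen's inequality for the heat kernel:
\[
\big(\Phi'(Q),e^{s\Delta}Q-Q\big)\leq\int_{\T}\big(\Phi(e^{s\Delta}Q)-\Phi(Q)\big)\,dx\leq0.
\]
Now divide by $s$ and let $s\downarrow0$.

If $\Phi$ is isotropic and $\Omega$ is an antisymmetric matrix, then differentiating $\Phi(e^{s\Omega}Xe^{-s\Omega})$ at $s=0$ gives
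\begin{equation}\label{rotation}
\Phi'(X):(\Omega X-X\Omega)=0.
\end{equation}

\begin{lem}\label{renorm}
Let $(Q,u)$ be a weak solution with $\xi=0$. Let $\Phi(t,X)$ be $C^{1}$ on $[t_{0},T]\times\symn$, and convex and isotropic in $X$. Then $\int_{\T}\Phi(t,Q)\,dx$ is absolutely continuous on $[t_{0},T]$, and
\[
\frac{d}{dt}\int_{\T}\Phi(t,Q)\,dx\leq\int_{\T}\Big((\partial_{t}\Phi)(t,Q)+\Gamma\,\Phi'(t,Q):\big(\kappa Q-\theta\psi'(Q)\big)\Big)\,dx.
\]
\end{lem}

\begin{proof}
Apply the chain rule and insert the equation for $Q$. The transport term is $\int_{\T}u\cdot\nabla\Phi(t,Q)\,dx=0$. The term $S=D_{0}Q-QD_{0}$ contributes nothing, by \eqref{rotation}. The contribution of $\Delta Q$ is non-positive, by \eqref{convex}.
\end{proof}

\section{Existence and Strict Physicality of Weak Solutions}

We now prove Theorem \ref{main}. Stages I and II construct a weak solution for any $\xi$. Stages III and IV concern an arbitrary weak solution, and are independent of the construction and of each other.

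\subsection*{Stage I: The Galerkin System}
Let $\mathcal{X}_{n}$ and $\mathcal{V}_{n}$ be the spaces of trigonometric polynomials of degree at most $n$ in each variable which are, respectively, $\symn$-valued and divergence-free. Let $\Pi_{n}$ be the $L^{2}$ projection onto $\mathcal{X}_{n}$.

We write $F_{n}$ for convolution with the product Fej\'er kernel of degree $n$, which is non-negative and has unit mass. On each $H^{k}$, the operators $F_{n}$ are contractions and converge strongly to the identity. By Jensen's inequality, any integrable field $R:\T\to\symn$ satisfies
\begin{equation}\label{jensen}
\int_{\T}\psi_{n}(F_{n}R)\,dx\leq\int_{\T}\psi_{n}(R)\,dx\leq\int_{\T}\psi(R)\,dx.
\end{equation}

For large $n$ we seek $(Q_{n}(t),u_{n}(t))\in\mathcal{X}_{n}\times\mathcal{V}_{n}$, starting from $(F_{n}Q_{0},F_{n}u_{0})$, such that
\begin{equation}\label{galerkin}
\left\{
\begin{array}{l}
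\partial_{t}Q_{n}=\Pi_{n}B(Q_{n},u_{n})+\Gamma H_{n},\\[2mm]
\big(\partial_{t}u_{n}+(u_{n}\cdot\nabla)u_{n},v\big)+\nu(\nabla u_{n},\nabla v)=\big(H_{n},B(Q_{n},v)\big)\quad\text{for all }v\in\mathcal{V}_{n},
\end{array}
\right.
\end{equation}
where
\[
H_{n}:=L\Delta Q_{n}-\theta Y_{n}+\kappa Q_{n},\qquad Y_{n}:=\Pi_{n}\psi_{n}'(Q_{n}).
\]
This is an ordinary differential equation with locally Lipschitz right-hand side. Test its first line with $-H_{n}$, take $v=u_{n}$ in its second, and add. The two terms containing $B$ cancel, and we obtain
\[
\frac{d}{dt}\int_{\T}\Big(\frac12|u_{n}|^{2}+\frac{L}{2}|\nabla Q_{n}|^{2}+\theta\psi_{n}(Q_{n})-\frac{\kappa}{2}|Q_{n}|^{2}\Big)dx+\nu\|\nabla u_{n}\|_{2}^{2}+\Gamma\|H_{n}\|_{2}^{2}=0.
\]
The initial energy is bounded uniformly in $n$ by \eqref{jensen}. In view of \eqref{coercive}, the solution is global, and $Q_{n}$, $u_{n}$ and $H_{n}$ are bounded in $L^{\infty}_{t}H^{1}_{x}$, $L^{\infty}_{t}L^{2}_{x}\cap L^{2}_{t}H^{1}_{x}$ and $L^{2}_{t}L^{2}_{x}$ respectively.

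Next, $(Y_{n},\Delta Q_{n})=(\psi_{n}'(Q_{n}),\Delta Q_{n})\leq0$ by \eqref{convex}. Therefore
\[
\|L\Delta Q_{n}\|_{2}^{2}+\|\theta Y_{n}\|_{2}^{2}\leq\|H_{n}-\kappa Q_{n}\|_{2}^{2},
\]
so $Q_{n}$ is bounded in $L^{2}_{t}H^{2}_{x}$ and $Y_{n}$ in $L^{2}_{t}L^{2}_{x}$.

Finally, $|B(Q,v)|\leq C(1+|Q|^{2})|\nabla v|+|v||\nabla Q|$. The embeddings $H^{1}\subset L^{4}$ and $H^{3}\subset W^{1,\infty}$ give
\[
\|B(Q_{n},u_{n})\|_{1}\leq C\|u_{n}\|_{H^{1}}\quad\text{and}\quad\|B(Q_{n},v)\|_{2}\leq C\|v\|_{H^{3}}.
\]
By \eqref{galerkin}, $\partial_{t}Q_{n}$ and $\partial_{t}u_{n}$ are bounded in $L^{2}_{t}H^{-3}_{x}$.

\subsection*{Stage II: The Limit $n\to\infty$}
By weak compactness and the Aubin-Lions lemma, there is a subsequence which converges weakly (or weakly-$*$) in all of the above spaces, for every $T$, and for which
\[
Q_{n}\to Q\ \text{ in }L^{2}_{t}H^{1}_{x}\text{ and almost everywhere},\qquad u_{n}\to u\ \text{ in }L^{2}_{t}L^{2}_{x},\qquad Y_{n}\rightharpoonup Y\ \text{ in }L^{2}_{t}L^{2}_{x}.
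\]
As $Q_{n}$ is bounded in $L^{\infty}_{t}L^{4}_{x}$ and converges in $L^{2}_{t}L^{4}_{x}$, quadratic polynomials in $Q_{n}$ converge in $L^{2}_{t}L^{2}_{x}$. Hence $B(Q_{n},v)\to B(Q,v)$ strongly in $L^{2}_{t}L^{2}_{x}$ for smooth $v$, while $B(Q_{n},u_{n})\rightharpoonup B(Q,u)$ weakly in $L^{1}_{t}L^{1}_{x}$. Also $u_{n}\otimes u_{n}\to u\otimes u$ in $L^{1}_{t}L^{1}_{x}$.

Testing \eqref{galerkin} with fixed trigonometric polynomials, we obtain \eqref{reform} with $Y$ in place of $\psi'(Q)$. Weak convergence in $H^{1}(0,T;H^{-3})$ shows that $(Q,u)$ is continuous in $H^{-3}$ and attains the initial data. Together with the bounds of Stage I, this gives the required continuity in $L^{2}$.

It remains to identify $Y$. Let $R\in L^{2}_{t}L^{2}_{x}$ take values in $\symn$. Since $F_{n}R-Q_{n}\in\mathcal{X}_{n}$, convexity of $\psi_{n}$ and \eqref{jensen} give
\[
\iint\big(\psi_{n}(Q_{n})+Y_{n}:(F_{n}R-Q_{n})\big)\leq\iint\psi_{n}(F_{n}R)\leq\iint\psi(R),
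\]
where the integrals are over $\T\times(0,T)$. Bound $\psi_{n}(Q_{n})$ below by $\psi_{m}(Q_{n})$ for $m\leq n$. Let $n\to\infty$ using Fatou's lemma, and then let $m\to\infty$ by monotone convergence. We find
\[
\iint\big(\psi(Q)+Y:(R-Q)\big)\leq\iint\psi(R).
\]
The choice $R=0$ shows that $\psi(Q)$ is integrable, so $Q\in\PP$ almost everywhere. Now take $R$ equal to a constant $A\in\PP$ on an arbitrary measurable set, and equal to $Q$ elsewhere. It follows that, almost everywhere,
\[
\psi(A)\geq\psi(Q)+Y:(A-Q)
\]
for all $A$ in a countable dense subset of $\PP$, and so for all $A\in\PP$. As $\psi$ is differentiable on the open set $\PP$, this means that $Y=\psi'(Q)$. By Lemma \ref{form}, $(Q,u)$ is a weak solution.

\subsection*{Stage III: Strict Physicality when $\xi=0$}
Let $(Q,u)$ be any weak solution. Fix $m\geq1$, and set
\[
b(t):=\frac{\kappa}{\theta}+\frac{1}{\Gamma\theta t},\qquad\Phi(t,X):=\frac12\big(\psi_{m}(X)-b(t)\big)_{+}^{2}.
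\]
Since $\psi_{m}$ is bounded on $\overline{\PP}$, there is $t_{0}>0$ such that $\Phi(t,Q)=0$ for $0<t\leq t_{0}$. Write $q:=|\psi_{m}'(Q)|$. For $t\geq t_{0}$, Lemma \ref{renorm} and \eqref{monotone} give
\[
\frac{d}{dt}\int_{\T}\Phi(t,Q)\,dx\leq\int_{\T}\big(\psi_{m}(Q)-b\big)_{+}\Big(\frac{1}{\Gamma\theta t^{2}}-\Gamma q\,(\theta q-\kappa)\Big)dx.
\]
Wherever the first factor is non-zero, \eqref{slope} gives $q>b$. Then $q>1/(\Gamma\theta t)$ and $\theta q-\kappa>1/(\Gamma t)$, so the second factor is negative. Thus $\int_{\T}\Phi(t,Q)\,dx$ remains zero, which says that $\psi_{m}(Q(\cdot,t))\leq b(t)$ for every $t>0$. Letting $m\to\infty$ proves \eqref{universal}.

\begin{rem}
Theorem \ref{main} is now proved in the co-rotational case, which is the case established in \cite{W}.
\end{rem}

\subsection*{Stage IV: Strict Physicality for General $\xi$}
When $\xi\neq0$, the flow no longer preserves $\psi(Q)$, and we follow $-\log\det M$ instead. The first lemma bounds the source terms in its evolution.

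\begin{lem}\label{source}
For $Q\in\PP$ and $\varepsilon>0$, let $N:=(M+\varepsilon I)^{-1}$. There is a constant $C$, independent of $Q$ and $\varepsilon$, such that
\[
|N:S(Q,\nabla u)|\leq C|\nabla u|\quad\text{and}\quad N:\big(\theta\psi'(Q)-\kappa Q\big)\leq C.
\]
\end{lem}

\begin{proof}
The matrices $N$ and $M$ commute, so
\[
N:S=2\xi\,\tr[NMD]-2\xi\,\tr[Q\nabla u]\,\tr[NM].
\]
Since $0\leq NM\leq I$, the first bound follows.

By \eqref{rotation}, $\psi'(Q)$ commutes with $Q$. In a common orthonormal eigenbasis, write $Q=\mathrm{diag}(\lambda_{i})$, $\psi'(Q)=\mathrm{diag}(p_{i})$ and $N=\mathrm{diag}(r_{i})$. A quarter turn $R$ in the plane of the $i$th and $j$th basis vectors exchanges $\lambda_{i}$ and $\lambda_{j}$. Convexity and isotropy therefore give
\[
(p_{i}-p_{j})(\lambda_{j}-\lambda_{i})=\psi'(Q):(RQR^{T}-Q)\leq0.
\]
So we may order the basis in such a way that both $\lambda_{i}$ and $p_{i}$ are non-decreasing, and then $r_{i}$ is non-increasing. As $\sum_{i}p_{i}=0$, we have $p_{d}-p_{1}\geq d^{-1/2}|\psi'(Q)|\geq d^{-1/2}\psi(Q)$ by \eqref{slope}, and
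\[
N:\psi'(Q)=\frac1d\sum_{i<j}(r_{i}-r_{j})(p_{i}-p_{j})\leq-d^{-3/2}(r_{1}-r_{d})\,\psi(Q).
\]
Moreover $-N:Q\leq r_{1}$ because each $\lambda_{i}>-1/d$, and $r_{d}\leq d$ because $\lambda_{d}\geq0$. Altogether,
\[
N:\big(\theta\psi'(Q)-\kappa Q\big)\leq(r_{1}-r_{d})\big(\kappa-\theta d^{-3/2}\psi(Q)\big)+\kappa d.
\]
The last bracket is negative outside a fixed compact subset of $\PP$. On that subset, $r_{1}$ is bounded uniformly in $\varepsilon$.
\end{proof}

The second lemma uses Nash's inequality: if $h\in H^{1}(\T)$ has mean zero, then
\[
\|h\|_{2}^{1+2/d}\leq C\|\nabla h\|_{2}\|h\|_{1}^{2/d}.
\]

\begin{lem}\label{nash}
Let $u\in L^{2}_{t}L^{2}_{\mathrm{div}}$ and $g\in L^{2}_{t}L^{2}_{x}$. Suppose that $z\in L^{2}_{t}H^{1}_{x}$ satisfies $\partial_{t}z,\Delta z\in L^{1}_{t}L^{1}_{x}$, $z(\cdot,0)=0$ and
\[
\partial_{t}z+u\cdot\nabla z-\Gamma L\Delta z\leq g\quad\text{almost everywhere}.
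\]
Then, for $0<t\leq T$ and almost every $x$,
\[
z(x,t)\leq K(t):=C\int_{0}^{t}(t-s)^{-d/4}\|g(\cdot,s)\|_{2}\,ds,
\]
where $C$ depends only on $\T$, $\Gamma L$ and $T$.
\end{lem}

\begin{proof}
Let $\varphi$ be a smooth probability density on $\T$, and let $v$ be a smooth divergence-free field on $\T\times[0,T]$. Let $\rho$ be the smooth solution of the backward problem
\[
\partial_{s}\rho+v\cdot\nabla\rho+\Gamma L\Delta\rho=0\quad\text{for }0\leq s\leq t,\qquad\rho(\cdot,t)=\varphi.
\]
It has unit mass, and $0\leq\rho\leq\max\varphi$ by the maximum principle. By Nash's inequality, $y(r):=\|\rho(\cdot,t-r)-|\T|^{-1}\|_{2}^{2}$ satisfies
\[
y'=-2\Gamma L\|\nabla\rho\|_{2}^{2}\leq-c\,y^{1+2/d}.
\]
Hence $y(r)\leq Cr^{-d/2}$, and so $\|\rho(\cdot,s)\|_{2}\leq C(t-s)^{-d/4}$, with $C$ independent of $v$ and $\varphi$. Integration by parts now gives
\begin{align*}
\big(z(\cdot,t),\varphi\big)&=\int_{0}^{t}\big(\partial_{s}z+v\cdot\nabla z-\Gamma L\Delta z,\rho\big)\,ds\\
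&\leq K(t)+(\max\varphi)\,\|v-u\|_{L^{2}_{t}L^{2}_{x}}\|\nabla z\|_{L^{2}_{t}L^{2}_{x}}.
\end{align*}
Let $v\to u$ in $L^{2}_{t}L^{2}_{x}$. Since $\varphi$ is arbitrary, the claim follows.
\end{proof}

Now let $(Q,u)$ be any weak solution, and put $w:=-\log\det(M+\varepsilon I)$. This is a smooth function of $Q$ on a neighbourhood of $\overline{\PP}$. By the chain rule, $w$ is bounded, $\nabla w=-N:\nabla Q\in L^{2}_{t}L^{2}_{x}$, and both $\partial_{t}w=-N:\partial_{t}Q$ and
\[
\Delta w=-N:\Delta Q+\sum_{k}\big|N^{1/2}(\partial_{k}Q)N^{1/2}\big|^{2}
\]
are integrable. The equation for $Q$ and Lemma \ref{source} give
\[
\partial_{t}w+u\cdot\nabla w-\Gamma L\Delta w\leq-N:S+\Gamma N:\big(\theta\psi'(Q)-\kappa Q\big)\leq C(1+|\nabla u|).
\]
In addition, \textbf{(H3)} and \eqref{slope} give
\[
w\leq-d\log\lambda_{\min}(M)\leq C(1+|\psi'(Q)|).
\]
Thus Lemma \ref{nash} applies to $z:=tw$, with
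\[
g:=C(1+T)\big(1+|\nabla u|+|\psi'(Q)|\big)\in L^{2}_{t}L^{2}_{x},
\]
which does not depend on $\varepsilon$. The eigenvalues of $M$ lie in $[0,1]$, so on letting $\varepsilon\to0$ we obtain
\[
\lambda_{\min}(M(x,t))\geq\det M(x,t)\geq e^{-K(t)/t}\quad\text{for almost every }x.
\]
Since $d<4$, the kernel $s^{-d/4}$ is integrable on $(0,T)$. Young's inequality for convolutions gives $K\in L^{2}(0,T)$, so $K(t)$ is finite for almost every $t$. At each such time, $Q(\cdot,t)$ takes its values in a compact subset of $\PP$. This completes the proof of Theorem \ref{main}. \qed

\section{Higher Regularity in Dimension 2}

We prove Theorem \ref{second} by running the same scheme with a fixed regular potential. The cancellation of the highest derivatives below goes back to \textsc{Paicu and Zarnescu} \cite{PZ}.

When $d=2$, isotropy means that $\psi(X)=f(|X|)$, where $f$ is convex on $[0,1/\sqrt2)$ and $f'\to\infty$ at the right endpoint. Choose $r\in(0,1/\sqrt2)$ such that $\|Q_{0}\|_{\infty}\leq r$ and $a:=f'(r)/r>\kappa/\theta$. Define
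\[
\tilde\psi(X):=\psi(X)\quad\text{if }|X|\leq r,\qquad\tilde\psi(X):=f(r)+\frac a2\big(|X|^{2}-r^{2}\big)\quad\text{if }|X|\geq r.
\]
This function is convex and isotropic, has Lipschitz gradient, and satisfies \eqref{coercive}. Solve \eqref{galerkin} with $\tilde\psi$ in place of every $\psi_{n}$, so that the bounds of Stage I hold. Dropping the index $n$, we have $H=L\Delta Q+h$, where $h:=\kappa Q-\theta\Pi_{n}\tilde\psi'(Q)$ is bounded in $L^{\infty}_{t}H^{1}_{x}$. Set
\[
\mathcal{F}:=1+\|\nabla u\|_{2}^{2}+L\|\Delta Q\|_{2}^{2},\qquad\mathcal{G}:=\nu\|\Delta u\|_{2}^{2}+\Gamma L^{2}\|\nabla\Delta Q\|_{2}^{2}.
\]
Test the two lines of \eqref{galerkin} with $L\Delta^{2}Q$ and $-\Delta u$. On the two-dimensional torus $((u\cdot\nabla)u,\Delta u)=0$, so
\[
\frac12\frac{d\mathcal{F}}{dt}+\mathcal{G}=\underbrace{L\big(\Delta Q,\Delta B(Q,u)-B(Q,\Delta u)\big)}_{\mathcal{K}_{1}}-\underbrace{\big(h,B(Q,\Delta u)\big)}_{\mathcal{K}_{2}}-\underbrace{\Gamma L(\nabla h,\nabla\Delta Q)}_{\mathcal{K}_{3}}.
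\]
As $\xi=0$, the map $B$ is bilinear and $(\Delta Q,B(\Delta Q,u))=0$. By the Leibniz rule, $\mathcal{K}_{1}=2L(\Delta Q,B(\partial_{k}Q,\partial_{k}u))$. Ladyzhenskaya's inequality, $\|\phi\|_{4}^{2}\leq C\|\phi\|_{2}\|\nabla\phi\|_{2}$ for $\phi$ of mean zero, then gives
\[
|\mathcal{K}_{1}|\leq C\|\nabla^{2}Q\|_{4}\big(\|\nabla u\|_{2}\|\nabla^{2}Q\|_{4}+\|\Delta u\|_{2}\|\nabla Q\|_{4}\big)\leq C\big(\mathcal{F}\mathcal{G}^{1/2}+\mathcal{F}^{1/2}\mathcal{G}^{3/4}\big).
\]
In $\mathcal{K}_{2}$ we integrate by parts to remove the derivative from $\Delta u$, and find
\[
|\mathcal{K}_{2}|\leq C\|\Delta u\|_{2}\big(\|h\|_{4}\|\nabla Q\|_{4}+\|\nabla h\|_{2}\|Q\|_{\infty}\big)\leq C\mathcal{F}^{1/2}\mathcal{G}^{1/2}.
\]
Finally, $|\mathcal{K}_{3}|\leq C\mathcal{G}^{1/2}$. By Young's inequality,
\[
\frac{d\mathcal{F}}{dt}+\mathcal{G}\leq C\mathcal{F}^{2}.
\]
Both $\mathcal{F}(0)$ and $\int_{0}^{T}\mathcal{F}\,dt$ are bounded uniformly in $n$, the latter by Stage I. Gronwall's inequality therefore bounds $\mathcal{F}$ in $L^{\infty}(0,T)$ and $\mathcal{G}$ in $L^{1}(0,T)$.

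Pass to the limit as in Stage II, where now $Y=\tilde\psi'(Q)$ simply because $\tilde\psi'$ is Lipschitz. The limit $(Q,u)$ has the regularity claimed in Theorem \ref{second}. In particular $Q$ is bounded, so the proofs of Lemmas \ref{form} and \ref{renorm} apply with $\tilde\psi$ in place of $\psi$. Thus $(Q,u)$ solves (S) with potential $\tilde\psi$. For $\Phi(X):=\frac12(|X|-r)_{+}^{2}$, Lemma \ref{renorm} gives
\[
\frac{d}{dt}\int_{\T}\Phi(Q)\,dx\leq\Gamma(\kappa-\theta a)\int_{\T}(|Q|-r)_{+}|Q|\,dx\leq0.
\]
As $\Phi(Q_{0})=0$, we have $|Q|\leq r$ for all time. Hence $\tilde\psi'(Q)=\psi'(Q)$, and $(Q,u)$ is a weak solution of the original system. \qed

\end{document}
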